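\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{Conj}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\Delta_f}
\newcommand{\na}{\nabla}
\newcommand{\p}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\cD}{\mathcal D}

\begin{document}
\title[Curvature decay of steady Ricci solitons]{The curvature decay dichotomy for steady Ricci solitons in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that on a complete non Ricci flat steady gradient Ricci soliton of any dimension with at least linear curvature decay, the maximum of the curvature over distance spheres is comparable either to $r^{-1}$ or to $e^{-r}$. Nothing is assumed about the Ricci curvature or the potential, and the dichotomy holds pointwise exactly when the potential is proper. In particular, faster than linear decay forces exponential decay, which answers a question of Munteanu, Sung and Wang. For proper potentials we also prove a gap theorem that assumes no decay rate. Its constant is sharp in dimension four.
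\end{abstract}
\maketitle

\section{Introduction}
A steady gradient Ricci soliton is a Riemannian manifold $(M^n,g)$ with a function $f$, the potential, such that
\[
\Ric+\na^2f=0 .
\]
Throughout, a \emph{soliton} is a complete, connected, non Ricci flat solution of this equation with $n\ge3$, scaled so that $|\na f|^2+R=1$. Here $R$ is the scalar curvature, and $|\Rm|^2=\sum R_{ijkl}^2$. We write $r$ for the distance from a fixed point $p_0$, and $B_r=B(p_0,r)$. We call $f$ \emph{proper} if $f\to-\infty$ at infinity. The notation $u\asymp w$ means $C^{-1}w\le u\le Cw$ for large $r$.

The curvature of the Bryant soliton decays like $r^{-1}$, and that of the cigar like $e^{-r}$. Munteanu--Sung--Wang \cite{MSW} asked whether these are the only rates. In \cite{CZ} the question takes the following form.

\begin{Conj}\label{conj}
If $|\Rm|\to0$ at infinity on a soliton, then $|\Rm|\asymp r^{-1}$ or $|\Rm|\asymp e^{-r}$.
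\end{Conj}

It was shown in \cite{MSW} that $|\Rm|=o(r^{-1})$ implies exponential decay when $f$ is bounded above, and the necessity of this condition on $f$ was left open there. Under the same condition, Chan \cite{Chan} deduced $|\Rm|\le Ce^{-r}$ from $\limsup r|\Rm|<1/5$. Deng--Zhu \cite{DZ} proved the dichotomy for nonnegative sectional curvature and $R=O(r^{-1})$. The closest result to ours is due to Chan--Zhu.

\begin{thm}[\cite{CZ}]\label{CZthm}
Conjecture \ref{conj} holds if $n=4$, $f$ is proper and $R=O(r^{-1})$. It also holds if $n\ge5$, $\Ric\ge0$ outside a compact set and $|\Rm|=O(r^{-1})$.
\end{thm}

The hypotheses of the second statement also make $f$ proper. The later works of Chan--Hsiao \cite{CH} and Hsiao \cite{Hs} on solitons with integrable Ricci decay assume properness as well. On the negative side, Han--Hebbar--Sesum \cite{HHS} recently disproved Conjecture \ref{conj}: there are four dimensional solitons whose curvature tends to zero but is not $O(r^{-1})$. So the linear upper bound in Theorem \ref{CZthm} has to be assumed. Our main theorem determines what happens when it is the only assumption.

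\begin{thm}\label{main}
Let $(M^n,g,f)$ be a soliton with
\begin{equation}\label{L}
|\Rm|\le A(1+r)^{-1}.
\end{equation}
Then exactly one of the following holds.
\begin{enumerate}
\item[(a)] $f$ is proper and $R\asymp|\Rm|\asymp r^{-1}$.
\item[(b)] $f$ is proper and $R\asymp|\Rm|\asymp e^{-r}$.
\item[(c)] $f$ is not proper, $\liminf_{x\to\infty}r|\Rm|=0$, and
$\max_{\p B_r}R\asymp\max_{\p B_r}|\Rm|\asymp r^{-1}$.
\end{enumerate}
\end{thm}

Thus under \eqref{L} the dichotomy always holds for $\max_{\p B_r}|\Rm|$, and it holds pointwise if and only if $f$ is proper. All three cases occur for every $n\ge4$. The Bryant soliton gives (a), and the product of the cigar with a flat torus gives (b). In the appendix we observe that the Taub--NUT type solitons of Apostolov--Cifarelli \cite{AC} give (c). When $n=4$, it suffices to assume $R=O(r^{-1})$, since $R\to0$ implies $|\Rm|\le CR$ in that dimension \cite{Chan}.

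As a special case we answer the question in \cite{MSW}: no condition on $f$ is needed.

\begin{cor}
On every soliton, either $\limsup_{x\to\infty}r|\Rm|>0$, or $f$ is proper and $R\asymp|\Rm|\asymp e^{-r}$.
\end{cor}

For proper potentials we can drop \eqref{L} and obtain an explicit gap. Let $Q$ be the reaction term in Hamilton's equation $(D_t-\Delta)\Rm=Q(\Rm)$. Let $\beta_m$ be the maximum of $\langle Q(S),S\rangle$ over algebraic curvature tensors $S$ on $\R^m$ with $|S|=1$. Then $1\le\beta_m\le5$ for $m\ge2$, and $\beta_3=2/\sqrt3$.

\begin{thm}\label{gap}
Let $(M^n,g,f)$ be a soliton with $f$ proper and $|\Rm|\to0$ at infinity. Then either
\[
\liminf_{r\to\infty}\ r\max_{\p B_r}|\Rm|\ge\frac1{\beta_{n-1}},
\]
or $R\asymp|\Rm|\asymp e^{-r}$. For $n=4$ the constant is $\sqrt3/2$, and the Bryant soliton attains it.
\end{thm}

\begin{remark}
Two questions are not settled here, both for solitons with $|\Rm|\to0$ and $r|\Rm|$ unbounded. If $f$ is proper, we do not know whether a lower bound $c/r$ holds at every point far out. If $f$ is not proper, we do not know whether $\max_{\p B_r}|\Rm|\ge c/r$ for all large $r$.
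\end{remark}

In the proper case, a local limit as in \cite{DZ,CZ} is Ricci flat, hence static. Following it to time $-\infty$ shows that it is flat, and so no comparison between $\Rm$, $\Ric$ and $R$ is needed. Most of the work lies in case (c). If (c) failed, the level sets of $f$ would converge to a noncompact flat manifold as $f\to-\infty$, and the curvature would be confined to a parabolic region in $\{f>0\}$. There it spreads like heat in $k$ dimensions, where $k$ is the volume growth exponent of the flat manifold. For $k\le2$ we show that the total scalar curvature of a level set cannot decrease fast enough to allow decay faster than $r^{-1}$. For $k\ge3$ such decay contradicts the second Bianchi identity.

Section 2 collects preliminaries. Section 3 proves Theorem \ref{gap} and the proper case of Theorem \ref{main}. Section 4 treats non-proper potentials, and the appendix contains the example.

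\section{Preliminaries}
Put $v=-f$, normalized by $v(p_0)=0$, and $\D=\Delta+\na v\cdot\na$. We have $R>0$ by \cite{Chen} and the strong maximum principle. Hence $|\na v|\le1$ and $|v|\le r$. The following identities are standard \cite{CLN}:
\[
\na^2v=\Ric,\quad \D R=-2|\Ric|^2,\quad \D\Rm=-Q(\Rm),\quad \operatorname{div}(e^v\Rm)=0,
\]
\[
\D\psi(v)=\psi'(v)+(1-R)\psi''(v).
\]
By Munteanu--Wang \cite{MW}, $M$ has one end. Since $\Delta v>0$, we cannot have $v\to-\infty$. So if $f$ is not proper, then $v$ is bounded along some divergent sequence.

From now on $|\Rm|\to0$ at infinity. Fix $a\ge2$ such that $|\na v|^2\ge\frac12$ outside $K=\overline{B_{a-1}}$. If $f$ is proper, then $v/r\to1$ \cite[Lemma 2]{Chan}.

Hamilton's formula for $Q$ gives $|Q(S)|\le5|S|^2$. Outside $K$, the identity $\operatorname{div}(e^v\Rm)=0$ shows that $\Rm$ differs from its restriction to $\na v^\perp$ by $O(|\na\Rm|)$. By Kato's inequality, outside $K$ we have both
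\begin{equation}\label{kato}
\D|\Rm|\ge-5|\Rm|^2,\qquad \D|\Rm|\ge-\big(\beta_{n-1}|\Rm|+C|\na\Rm|\big)|\Rm|.
\end{equation}
In dimension three, if $\lambda_1,\lambda_2,\lambda_3$ are twice the principal sectional curvatures, then $|S|^2=\sum\lambda_i^2$ and $\langle Q(S),S\rangle=\sum\lambda_i^3+3\lambda_1\lambda_2\lambda_3$. Up to sign and order, the critical points on the unit sphere are $(1,0,0)$ and $(1,1,1)/\sqrt3$. Hence $\beta_3=2/\sqrt3$.

Let $\phi_s$ be the flow of $\na f$, so that $g(s)=\phi_s^*g$ is a Ricci flow. Suppose that $r(y)\ge8a$ and $\pm v(y)\ge-r(y)/4$. Then
\begin{equation}\label{escape}
r(\phi_{\mp s}y)\ge(r(y)+s)/14\qquad\text{for all }s\ge0 .
\end{equation}
Indeed, for $s\le3r(y)/4$ the curve stays in $\{r\ge r(y)/4\}$. At the end of this interval $\pm v\ge r(y)/8$, and afterwards $\pm v$ grows at rate at least $\frac12$.

We use two standard facts about Ricci flow. First, let $W$ be a tensor field with $\D W=\Rm*W$, and put $P(y,\ell)=\bigcup_{0\le s\le\ell^2}B(\phi_{-s}y,\ell)$. If $|\Rm|\le C_0\ell^{-2}$ on $P(y,\ell)$, then the local Bernstein--Shi estimates \cite{CLN} give
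\begin{equation}\label{shi}
|\na^jW|(y)\le C\ell^{-j}\sup_{P(y,\ell)}|W| .
\end{equation}
Second, if $|\Rm|\le C_0/T$ on $B(\phi_sy,\sqrt T)$, then Perelman's \cite[Lemma 8.3(a)]{Per} gives, in the barrier sense on $M$,
\begin{equation}\label{eta}
(\p_s-\Delta_{g(s)})\eta\ge-CT^{-1/2},\qquad \eta=\big(d_{g(s)}(y,\cdot)^2+T\big)^{1/2}.
\end{equation}
If the same bound also holds about $\phi_sx$, then $\p_sd_{g(s)}(x,y)\ge-CT^{-1/2}$ by \cite[Lemma 8.3(b)]{Per}. Under \eqref{L}, integration yields
\begin{equation}\label{diam}
d(\phi_{-s}x,\phi_{-s}y)\le d(x,y)+C\sqrt s\qquad\text{for }x,y\in\{v\ge a\},\ s\ge0 .
\end{equation}

\section{Curvature decay}
The main tool of this section refines the barrier argument of \cite{Chan}. It requires smallness only on a sequence of spheres.

\begin{prop}\label{slide}
Assume $|\Rm|\to0$. Let $\beta=5$, or let $\beta=\beta_{n-1}$ if $f$ is proper. Suppose that $0<b_0<1/\beta$, that $r_i\to\infty$, and that $|\Rm|\le b_0/r_i$ on $\p B_{r_i}\cap\{v\ge0\}$. Then
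\begin{equation}\label{up}
|\Rm|\le Ce^{-v/2}\quad\text{on }\{v\ge0\}.
\end{equation}
If $f$ is proper, then moreover $R\asymp|\Rm|\asymp e^{-r}$.
\end{prop}

\begin{proof}
Fix $b\in(b_0,1/\beta)$ and $\delta>0$ with $1/b+6\delta<1/b_0$. Let $\Lambda$ be large, and choose $s_0\ge\Lambda+a$ with $|\Rm|<b/\Lambda$ on $\{v\ge s_0-\Lambda\}$. For large $i$ and $s\ge s_0$, set $s_*=\max\{s,(1-\delta)r_i\}$ and
\[
\psi_s=\Big(\frac{v-s+\Lambda}b+6(v-s_*)_+\Big)^{-1}\quad\text{on }D_s=\overline{B_{r_i}}\cap\{v\ge s\}.
\]
Then $|\Rm|<\psi_s$ on $\p D_s$, and $D_s$ is empty for $s>r_i$. We claim that $|\Rm|<\psi_s$ on $D_s$ for all $s\ge s_0$. Otherwise take the largest $s$ for which this fails. Then $|\Rm|\le\psi_s$ on $D_s$, with equality at an interior point $y$.

We have $v(y)\ne s_*$, since $\psi_s$ has a concave corner there. If $v(y)>s_*$, then $\D\psi_s<-5\psi_s^2$ at $y$ for large $\Lambda$, contrary to \eqref{kato}. So $v(y)<s_*=(1-\delta)r_i$, and at $y$
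\begin{equation}\label{touch}
\D|\Rm|\le\D\psi_s\le-b^{-1}(1-2/\Lambda)|\Rm|^2 .
\end{equation}
If $\beta=5$, this contradicts \eqref{kato} for large $\Lambda$. If $f$ is proper, then $v/r\to1$ gives $B(y,\Lambda/2)\subset B_{r_i}$ for large $i$. On this ball $|\Rm|\le2|\Rm|(y)$: use $|\Rm|\le\psi_s$ where $v\ge s$, and $|\Rm|<b/\Lambda$ elsewhere. By \eqref{shi}, $|\na\Rm|(y)\le C\Lambda^{-1/2}|\Rm|(y)$. Now \eqref{touch} contradicts the second inequality in \eqref{kato} for large $\Lambda$. This proves the claim.

Letting $i\to\infty$ gives $|\Rm|\le b/(v-s_0+\Lambda)$ on $\{v\ge s_0\}$. By \eqref{shi}, $|\na\Rm|\le Cv^{-3/2}$ for large $v$. Fix $b\beta<\theta'<\theta<1$. For $s_1$ large, $|\Rm|$ is a subsolution of $\D+\theta'/v$ on $\{v\ge s_1\}$, while $v^{-\theta}$ and $e^{-v/2}$ are positive strict supersolutions. The maximum principle on $D_{s_1}$ gives
\[
|\Rm|\le Ce^{-v/2}+r_i^{\theta-1}v^{-\theta},
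\]
with $C$ independent of $i$. This proves \eqref{up}.

Let $f$ be proper. Integrating $|\na v|^2=1-O(e^{-v/2})$ along flow lines gives $|r-v|\le C$. Put $u_\pm=e^{-v}\pm e^{-5v/4}$. For large $v$, both $u_-$ and $e^{-v/4}$ are positive strict supersolutions of $\D+5|\Rm|$, and $\D u_+>0\ge\D R$. Hence $|\Rm|\le Cu_-+\epsilon e^{-v/4}$ for every $\epsilon>0$, and $R\ge cu_+$. (This lower bound is due to Chow--Lu--Yang \cite{CLY}.)
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{gap}}]
The dichotomy follows from Proposition \ref{slide}. On the four dimensional Bryant soliton, $rR\to3/2$ and $|\Rm|/R\to1/\sqrt3$.
\end{proof}

The next lemma converts smallness of $R$ at one point into smallness of $\Rm$ nearby. Local limits and chains of balls are used in this way in \cite{DZ} and \cite[Lemmas 3.3, 3.4]{CZ} to control $R$.

\begin{lma}\label{flat}
Assume \eqref{L}. Let $T_i\to\infty$, $\sigma\in(0,\infty]$, $y_i\in M$ and $y_i(s)=\phi_{-sT_i}y_i$. Suppose that
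\begin{enumerate}
\item[(i)] $\liminf_i\min_{0\le s\le\sigma'}r(y_i(s))/T_i>0$ for each $\sigma'<\sigma$;
\item[(ii)] $T_iR(y_i)\to0$;
\item[(iii)] for some $\delta>0$, $\ \lim_{s\to\sigma}\limsup_iT_i\sup_{B(y_i(s),\delta\sqrt{T_i})}|\Rm|=0$.
\end{enumerate}
Then $T_i|\Rm|\to0$ uniformly on the tube $\bigcup_{0\le s\le\sigma'}B(y_i(s),\Lambda\sqrt{T_i})$, for all $\sigma'<\sigma$ and $\Lambda>0$. Conditions \textup{(i)} and \textup{(iii)} hold with $\sigma=\infty$ if $T_i=r(y_i)$ and $v(y_i)\ge-T_i/4$.
\end{lma}

\begin{proof}
Consider $g_i(s)=T_i^{-1}g(T_is)$ for $s\in(-\sigma,0]$. By (i) and \eqref{shi}, on bounded balls about $y_i$ and compact time intervals these metrics are uniformly equivalent to $g_i(0)$, and all derivatives of their curvature are bounded. Let $z_i$ be at bounded $g_i(0)$-distance from $y_i$. Pull $g_i(s)$ back by the exponential map of $g_i(0)$ at $z_i$ to a Euclidean ball, whose radius can be fixed independently of $z_i$. A subsequence converges smoothly to a Ricci flow on this ball, defined for $s\in(-\sigma,0]$, with $R\ge0$.

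If $T_iR(z_i)\to0$, the strong maximum principle shows that the limit is Ricci flat, hence static. For $z_i=y_i$, condition (iii) then shows that it is flat near the origin. Ricci flat metrics are real analytic \cite{DK}, so it is flat on the whole ball. Now cover a minimizing geodesic from $y_i$ to $z_i$ by boundedly many overlapping balls. Each successive limit is Ricci flat and is flat on an open set, so it is flat. This proves the first assertion. The last one follows from \eqref{escape} and \eqref{L}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main} when $f$ is proper}]
If $\liminf rR>0$, then (a) holds. Otherwise take $y_i\to\infty$ with $r_iR(y_i)\to0$, where $r_i=r(y_i)$. A point $x$ with $v(x)>a$ has the form $\phi_{-s}x_0$, with $x_0$ in the compact set $\{v=a\}$. By \eqref{L},
\[
s-C\log(2+s)\le v(x)\le r(x)\le s+C .
\]
With \eqref{diam}, this gives $\p B_{r_i}\subset B(y_i,C\sqrt{r_i})$. Lemma \ref{flat} yields $r_i\max_{\p B_{r_i}}|\Rm|\to0$, and Proposition \ref{slide} gives (b).
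\end{proof}

\section{Non-proper potential functions}
In this section \eqref{L} holds and $f$ is not proper. We must prove the following.

\begin{prop}\label{nonproper}
We have $\liminf_{x\to\infty}r|\Rm|=0$ and $\liminf_{r\to\infty}r\max_{\p B_r}R>0$.
\end{prop}

\begin{proof}[Proof of the first assertion]
We use a localized ODE comparison, in the spirit of \cite{Chen}. If the assertion fails, then by Lemma \ref{flat} there is $c_0>0$ with $R\ge c_0/r$ on $\{v\ge-r/4\}$ outside a compact set. Choose $y$ with $|v(y)|\le C$ and $T=r(y)$ large. Then $R\ge2q_0:=c_0/(2T)$ on $B(y,T/10)$. By \eqref{escape}, inequality \eqref{eta} holds for all $s\ge0$. Define
\[
q'=q^2/n,\quad q(0)=q_0,\qquad \kappa=10q_0T^{-1}(q/q_0)^4,\qquad u=q-\kappa\eta .
\]
At $s=0$ we have $u<R$. At a first point where $u=R_{g(s)}$,
\[
\tfrac1nq^2-\tfrac4nq\kappa\eta+C\kappa T^{-1/2}\ge(\p_s-\Delta)u\ge\tfrac2nu^2\ge\tfrac2nq^2-\tfrac4nq\kappa\eta ,
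\]
which forces $(q/q_0)^2\ge c\sqrt T$. So for fixed $\Lambda$ and large $T$, we have $u<R_{g(s)}$ until $q=\Lambda q_0$. At that time $R(\phi_sy)\ge\Lambda q_0/2$. For large $\Lambda$ this contradicts \eqref{L} and \eqref{escape}.
\end{proof}

For the rest of the section we suppose, for a contradiction, that
\begin{equation}\label{contra}
r_i\max_{\p B_{r_i}}R\to0\quad\text{for some }r_i\to\infty .
\end{equation}
By Lemma \ref{flat} and Proposition \ref{slide}, estimate \eqref{up} holds. By \eqref{shi}, it also holds for all derivatives of $\Rm$.

\subsection{The flat model}
The level set $F=\{v=a\}$ is nonempty by \eqref{escape}, and the flow lines identify $\{v\ge a\}$ with $F\times[a,\infty)$. For $x,y\in F$ and large $s$, \eqref{diam} shows that a minimizing geodesic from $\phi_{-s}x$ to $\phi_{-s}y$ lies in $\{v>a\}$. So $F$ is connected. It is noncompact, because $M$ has one end and $f$ is not proper. In these coordinates
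\begin{equation}\label{hflow}
g=|\na v|^{-2}dv^2+h,\qquad \p_vh=2|\na v|^{-2}\Ric|_{TF}.
\end{equation}
Hence $h$ converges in every $C^j$, at rate $e^{-v/2}$, to a complete flat metric $g_F$. Put $g_0=dv^2+g_F$.

By the structure theory of flat manifolds \cite[Chapter 3]{Wolf}, $F=(\R^k\times\R^{n-1-k})/\Gamma$ for some $k\ge1$. Here $\Gamma$ acts orthogonally on $\R^k$, and acts on $\R^{n-1-k}$ as a torsion free crystallographic group, whose linear parts form a finite group. Let $x$ be the coordinate on $\R^k$. The function $|x|$ is well defined on $F$.

In each slab $\{|v|\le b\}$, the points whose flow line meets $K$ form a bounded set. Choose $\rho_0\ge1$ so that the flow lines through $F\cap\{|x|\ge\rho_0\}$ miss $K$, and let $U$ be their union. Then $U\cong\{|x|\ge\rho_0\}\times\R$, and \eqref{hflow} holds on $U$. Set $\rho=|x|$ on $U$ and $\rho=\rho_0$ elsewhere. This function is locally Lipschitz, constant along flow lines, and proper on slabs. On $U$,
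\begin{equation}\label{dist}
C^{-1}e^{-CI}g_0\le g\le Ce^{CI}g_0,\qquad I(y)=\int_{v(y)}^\infty|\Rm|\,dv ,
\end{equation}
where the integral is taken along the flow line of $y$. By \eqref{L} and \eqref{up}, $I\le C\log(2+|v|)$. So $|\na\rho|$, and hence $\rho$, is bounded by a power of $2+r$.

Fix a component $\cD$ of $\{v\le-a\}$ that meets $U$. On $\cD$ write $t=-v$, and let $\Sigma_t$ be the level sets of $t$. They are complete and connected, with intrinsic curvature $O(1/t)$. The set $U\cap\cD$ is connected if $k\ge2$, and has at most two components if $k=1$. On $\Sigma_t$ we use the measures $d\mu=|\na v|\,dA$ and $d\nu=|\na v|^{-1}dA$, where $dA$ is the induced measure. Along flow lines $\p_td\mu=-R\,d\nu\le0$, so
\begin{equation}\label{vol}
\mu(\Sigma_t\cap\{\rho\le\ell\})\le C\ell^k\qquad\text{for }\ell\ge1 .
\end{equation}

\subsection{Localization}
Let $\gamma\in\{\frac12,1\}$. We call a bounded tensor field $W$ on $M$ \emph{admissible of weight $\gamma$} if
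\[
\D W=\Rm*W,\qquad |W|\le Ce^{-v/2}\ \text{ on }\{v\ge0\},\qquad |W|\le Ct^{-\gamma}\ \text{ on }\cD .
\]
For instance, $\Rm$ is admissible of weight $1$.

\begin{lma}\label{loc}
If $W$ is admissible of weight $\gamma$, then for all $j$ and $N$,
\begin{align}
|\na^jW|&\le Ce^{-v/4}\rho^{-N}&&\text{on }M,\label{loc1}\\
|\na^jW|&\le Ct^{-\gamma-j/2}(1+\rho^2/t)^{-N}&&\text{on }\cD .\label{loc2}
\end{align}
Moreover, $I\le C$ on $U\cap\cD\cap\{\rho\ge\sqrt t\}$.
\end{lma}

\begin{proof}
Since the curvature is bounded, there is a smooth function $\tilde r$ with $|\tilde r-r|+|\na\tilde r|+|\na^2\tilde r|\le C$ \cite{Shi}. For small $c>0$, the functions $e^{-v/4\pm c\tilde r}$ are supersolutions of $\D+\frac18$. Outside a compact set, $\D|W|\ge-\frac1{16}|W|$. As $|W|\le Ce^{-v/4}$ on $M$, the maximum principle gives
$|W|\le e^{-v/4}(Ce^{-c\tilde r}+\epsilon e^{c\tilde r})$ for all $\epsilon>0$. With \eqref{shi} and the polynomial bound on $\rho$, this proves \eqref{loc1}.

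We prove \eqref{loc2} with $j=0$, first for $W=\Rm$ and then in general. Note that \eqref{loc1} and \eqref{loc2} for $\Rm$ imply the assertion about $I$. Let $N$ and $\Lambda$ be large constants, chosen below. For $\epsilon>0$ put
\[
\psi=t^{N-\gamma}(\rho^{-2N}+\epsilon),\qquad \Theta=\sup_\cD|W|/\psi<\infty .
\]
It suffices to bound $\Theta$ independently of $\epsilon$. Suppose that $\Theta$ is large in terms of $N$ and $\Lambda$. Choose $y$ with $|W|(y)\ge\Theta\psi(y)/2$, and let $T=t(y)$. By \eqref{loc1}, $T$ is large. Since $|W|\le Ct^{-\gamma}$,
\begin{equation}\label{Theta}
\Theta T^N(\rho(y)^{-2N}+\epsilon)\le C ,
\end{equation}
so $\rho(y)^2/T$ is large as well.

On $\Omega=\cD\cap\{\rho\ge\rho(y)/2,\ t\le2T\}$ we have $I\le C_N$. If $W=\Rm$, this holds because \eqref{Theta} gives $|\Rm|\le\Theta\psi\le C_N/T$ on $\Omega$. For general $W$ it follows from the case of $\Rm$. By \eqref{dist}, $|\na\rho|\le C_N$ on $\Omega$. Hence on the tube $\bigcup_{0\le s\le T/2}B(\phi_{-s}y,\Lambda\sqrt T)$ the ratio $\rho/\rho(y)$ is as close to $1$ as we wish, and $t\ge T/3$. It follows that $\psi\le2\psi(y)$ on the tube, and $\psi\le2(2/3)^{N-1}\psi(y)$ on its ball with $s=T/2$.

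The function $w(z,s)=|W|(\phi_sz)$ satisfies $(\p_s-\Delta_{g(s)})w\le Cw/T$ on $\{d_{g(s)}(y,z)\le\Lambda\sqrt T,\ -T/2\le s\le0\}$. By \eqref{eta}, the function $\eta+CT^{-1/2}(s+T/2)$ is a positive supersolution of the heat equation. It is at least $\Lambda\sqrt T$ on the lateral boundary, and at most $C\sqrt T$ at $(y,0)$. The parabolic maximum principle gives
\[
|W|(y)\le C_1\big((2/3)^{N-1}+\Lambda^{-1}\big)\Theta\psi(y),
\]
with $C_1$ independent of $N$ and $\Lambda$. For large $N$ and $\Lambda$ this contradicts the choice of $y$.

Finally, $\max\{\rho,\sqrt t\}$ is now uniformly Lipschitz on $\cD$. So $t$ and $1+\rho^2/t$ vary by bounded factors on $P(y,c\sqrt{t(y)})$, and \eqref{shi} gives \eqref{loc2} for $j\ge1$.
\end{proof}

The equation for $W$ gives a better bound in the direction of the flow:
\begin{equation}\label{normal}
|\na_{\na v}W|\le Ct^{-\gamma-1}(1+\rho^2/t)^{-N}.
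\end{equation}

For a smooth function $u$ that decays together with its gradient as in \eqref{loc2}, the divergence theorem for the measure $e^vdV$ on $\bigcup_{s\ge0}\Sigma_{t+s}$ computes the normal derivative term in $\frac d{dt}\int u\,d\mu$. The result is
\[
\frac d{dt}\int_{\Sigma_t}u\,d\mu=-\int_{\Sigma_t}uR\,d\nu-\int_0^\infty e^{-s}\int_{\Sigma_{t+s}}\D u\,d\nu\,ds .
\]
Define
\[
m(t)=\int_{\Sigma_t}R\,d\mu,\qquad p(t)=\int_{\Sigma_t}R^2d\nu,\qquad q(t)=\int_{\Sigma_t}2|\Ric|^2d\nu,
\]
\[
m_W(t)=\int_{\Sigma_t}|W|\,d\mu,\qquad \ve(t)=t\sup_{\Sigma_t}|\Rm|,\qquad \bar m(t)=t^{1-k/2}m(t).
\]
Take $u=R$, and then $u=(|W|^2+\epsilon^2)^{1/2}-\epsilon$ with $\epsilon\to0$. We obtain
\begin{align}
m'(t)&=-p(t)+\int_0^\infty e^{-s}q(t+s)\,ds\ \ge\ -C\frac{\ve(t)}t\,m(t),\label{mass}\\
m_W'(t)&\le C\int_0^\infty e^{-s}J(t+s)\,ds\quad\text{a.e.},\qquad J(t)=\int_{\Sigma_t}|\Rm||W|\,d\nu .\label{massW}
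\end{align}
The functions $m>0$ and $\ve$ are continuous. By \eqref{vol} and \eqref{loc2},
\begin{equation}\label{mbar}
\bar m\le C\sqrt\ve .
\end{equation}

\subsection{Scales of small curvature}
\begin{lma}\label{balls}
There are $\theta_0\in(0,1)$ and $c,C>0$ with the following property. Let $t$ be large, and suppose that $\int_{\theta_0t}^t|\Rm|\,dt'\le1$ along every flow line in $\cD$ with $\theta_0t\le\rho^2\le t$. Then every point of $\Sigma_t$ is within intrinsic distance $C\sqrt t$ of $\{\rho\ge\sqrt t\}$. Moreover, for $\lambda\le1$, every intrinsic ball of radius $\lambda\sqrt t$ in $\Sigma_t$ has volume at least $c\lambda^{n-1}t^{k/2}$.
\end{lma}

\begin{proof}
On $X=\Sigma_t\cap\{\rho^2\ge\theta_0t\}$ we have $I\le C$, with $C$ independent of $\theta_0$. So $h$ is uniformly equivalent to $g_F$ on $X$. Thus each point of $X$ is within $C\sqrt t$ of $\{\rho\ge\sqrt t\}$, and its ball of radius $C\sqrt t$ has volume at least $ct^{k/2}$. By Bishop--Gromov, the asserted volume bound holds at all points within $\sqrt t$ of $X$, with $c$ independent of $\theta_0$. But $\Sigma_t\setminus X$ has volume at most $C(\theta_0t)^{k/2}$ by \eqref{vol}. For small $\theta_0$, no point can therefore be at distance exactly $\sqrt t$ from $X$. Since $\Sigma_t$ is connected, all its points are within $\sqrt t$ of $X$.
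\end{proof}

\begin{lma}\label{small}
Let $T_i\to\infty$. Suppose that each component of $U\cap\cD$ contains points $y_i$ with $t(y_i),\rho(y_i)^2\in[T_i,2T_i]$ and $T_iR(y_i)\to0$. Then $\ve\to0$ uniformly on $[\theta T_i,T_i]$ for every $\theta>0$. In particular, this conclusion holds if $\bar m(T_i)\to0$.
\end{lma}

\begin{proof}
We may assume that $t(y_i)/T_i\to\sigma\in[1,2]$. Then $t(y_i(s))/T_i\to\sigma-s$, so condition (i) of Lemma \ref{flat} holds. For $s$ near $\sigma$ and a small fixed $\delta$, we have $\rho\ge\sqrt{T_i}/2$ on $B(y_i(s),\delta\sqrt{T_i})$. There \eqref{loc2} gives $T_i|\Rm|\le C(\sigma-s)$ for large $i$, which is (iii). So $T_i|\Rm|\to0$ on all the tubes of Lemma \ref{flat}.

Fix $\theta$ and $\Lambda$. On the set $\cD\cap\{\theta T_i\le t\le T_i,\ \theta t\le\rho^2\le\Lambda t\}$ we have $I\le C(\theta)$. By \eqref{dist}, this set is covered by such tubes. As $\theta$ is arbitrary, Lemma \ref{balls} applies to all $t\in[\theta T_i,T_i]$ once $i$ is large. It shows that for these $t$ the whole of $\Sigma_t\cap\{\rho^2\le\Lambda t\}$ is covered by such tubes. On the rest of $\Sigma_t$ we have $t|\Rm|\le C/\Lambda$. This proves the first assertion.

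Each component of $\Sigma_{T_i}\cap\{T_i\le\rho^2\le2T_i\}$ has measure at least $cT_i^{k/2}$. So $\bar m(T_i)\to0$ provides the points $y_i$.
\end{proof}

\begin{lma}\label{diss}
Let $W$ be admissible of weight $\gamma<k/2$. There are $\ve_0,C>0$ and $\delta\in(0,1)$ such that, if $T_1$ is large and $\ve\le\ve_0$ on $[\theta_0T_1,T_2]$, then
\[
t^\gamma|W|+t^{\gamma+1/2}|\na W|\le C(T_1/t)^\delta\quad\text{on }\Sigma_t,\qquad T_1\le t\le T_2 .
\]
\end{lma}

\begin{proof}
Put $\kappa=k/2-\gamma\ge\frac12$ and $u=t^{-\kappa}m_W$. By \eqref{vol}, \eqref{loc2} and \eqref{normal}, we have $u\le C$ and $|J'|\le Ct^{\kappa-2}$. So \eqref{massW} gives $m_W'\le C\ve m_W/t+Ct^{\kappa-2}$. For small $\ve_0$ it follows that $u'\le-u/(4t)+Ct^{-2}$ on $[T_1,T_2]$. Hence $u\le C(T_1/t)^{1/4}$ there.

Let $y\in\Sigma_t$ and $\lambda=t^\gamma|W|(y)$. By \eqref{loc2}, $|W|\ge\frac12|W|(y)$ on the intrinsic ball of radius $c\lambda\sqrt t$ about $y$. For small $\ve_0$, Lemma \ref{balls} applies and gives $\lambda^n\le Cu(t)$. By \eqref{normal}, we then have $t^\gamma|W|\le C(T_1/t)^{1/(4n)}$ on the ambient ball $B(y,\sqrt t)$. Interpolating with $|\na^2W|\le Ct^{-\gamma-1}$ proves the lemma with $\delta=1/(8n)$.
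\end{proof}

When $k=2$, small curvature becomes almost two dimensional. To prove this we extend a parallel tensor of the flat model by the heat equation along the flow, a device familiar from the study of holonomy under Ricci flow \cite{Kot}.

\begin{lma}\label{twodim}
Let $k=2$. There are $\ve_0,\delta,C>0$ such that, if $T_1$ is large and $\ve\le\ve_0$ on $[\theta_0T_1,T_2]$, then
\[
R^2-2|\Ric|^2\le CR\,t^{-1}(T_1/t)^\delta\quad\text{on }\Sigma_t,\qquad T_1\le t\le T_2 .
\]
\end{lma}

\begin{proof}
The holonomy group of $(F\times\R,g_0)$ preserves the splitting $\R^n=\R^2\times\R^{n-2}$, and acts on the second factor through a finite group $H$. Let $\pi$ be the projection onto that factor. Choose homogeneous generators $p_1,\dots,p_l$ of the algebra of $H$-invariant polynomials, and regard $E_*=(p_1\circ\pi,\dots,p_l\circ\pi)$ as a tuple of symmetric tensors on $\R^n$. It defines a $g_0$-parallel field $E_0$.

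Suppose that $Z\in\mathfrak{so}(n)$ annihilates $E_*$. The $p_j$ separate $H$-orbits, so $\pi(e^{sZ}z)$ stays in a finite set for each $z$. Thus $\pi Z=0$, that is, $Z\in\mathfrak{so}(2)$. Consequently
\begin{equation}\label{stab}
\operatorname{dist}(Z,\mathfrak{so}(2))\le C|Z\cdot E_*|\qquad\text{for all }Z\in\mathfrak{so}(n).
\end{equation}

Cut $E_0$ off on $\{a\le v\le a+1\}$ and extend it by zero to $M$. Solve $\D E_j=0$ with these boundary values on an exhaustion of $M$ by smooth domains. Since $\D|E_j|\ge0$, the $E_j$ are uniformly bounded. On $\{v\ge a+1\}$ we have $|\D E_0|\le Ce^{-v/2}$ and $\D e^{-v/2}\le-\frac14e^{-v/2}$, so $|E_j-E_0|\le Ce^{-v/2}$ there. A subsequence converges to a bounded field $E$ with $\D E=0$. Interior estimates give $|\na E|\le Ce^{-v/2}$ on $\{v\ge0\}$, and \eqref{shi} gives $|\na E|\le Ct^{-1/2}$ on $\cD$. Commuting derivatives, and using $\Ric+\na^2f=0$ and $\operatorname{div}(e^v\Rm)=0$, we find $\D\na E=\Rm*\na E$. So $\na E$ is admissible of weight $\frac12$. By Lemma \ref{diss},
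\[
t^{1/2}|\na E|+t|\na^2E|\le C\alpha\quad\text{for }T_1\le t\le T_2,\qquad \alpha=(T_1/t)^{\delta}.
\]

Let $\omega(y)$ be the distance from $E(y)$ to the set of images of $E_*$ under linear isometries $\R^n\to T_yM$. These sets are preserved by parallel transport, so $|\na\omega|\le|\na E|$. Also $\omega\to0$ as $v\to\infty$. Integrating \eqref{loc1} along flow lines shows that $\omega\to0$ at infinity on each $\Sigma_t$. By Lemma \ref{balls}, we may join any point of $\Sigma_t$ to $\{\rho\ge\sqrt t\}$ by a path of length $C\sqrt t$, and then continue radially to infinity. With \eqref{loc2}, this gives
\[
\omega\le C\alpha+Ct^{-1/2}\int_{\sqrt t}^\infty\min\{\alpha,t^2\rho^{-4}\}\,d\rho\le C\sqrt\alpha .
\]

At $y\in\Sigma_t$, choose an isometry $\R^n\cong T_yM$ that realizes $\omega(y)$. For unit vectors $X,Y$, the Ricci identity gives
\[
|\Rm(X,Y)\cdot E_*|\le2|\na^2E|+C\omega|\Rm|\le C\sqrt\alpha/t .
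\]
By \eqref{stab} and the symmetry of the curvature operator, $\Rm$ is within $C\sqrt\alpha/t$ of a curvature tensor supported on $\R^2$. Such a tensor has $|R|=\sqrt2|\Ric|$. Hence $R-\sqrt2|\Ric|\le C\sqrt\alpha/t$, and the lemma follows after halving $\delta$.
\end{proof}

\subsection{The total scalar curvature of the level sets}
\begin{lma}\label{lower}
We have $\liminf_{t\to\infty}\bar m(t)>0$.
\end{lma}

\begin{proof}
Suppose that $\liminf\bar m=0$.

\medskip\noindent\textbf{Case 1: $k=1$.}
By Lemma \ref{small} and \eqref{mass}, there is $\lambda>0$ such that $m'\ge-m/(4t)$ whenever $t$ is large and $\bar m(t)\le\lambda$. At such times $\bar m=\sqrt t\,m$ is increasing. So $\bar m$ has a positive lower bound, a contradiction.

\medskip\noindent\textbf{Case 2: $k=2$.}
Here $\bar m=m$. For small $\lambda>0$, let $T_2$ be the first time at which $m=\lambda$, and let $T_1$ be the last time before $T_2$ at which $m=2\lambda$. Then $\lambda\le m\le2\lambda$ on $[T_1,T_2]$, and $T_1\to\infty$ as $\lambda\to0$. By Lemma \ref{small}, $\ve_\lambda:=\sup_{[\theta_0T_1,T_2]}\ve\to0$. So on $[T_1,T_2]$ we have $p\le C\lambda\ve_\lambda/t$ and, by Lemma \ref{twodim},
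\[
(p-q)_+\le C\lambda t^{-1}\min\{\ve_\lambda,(T_1/t)^\delta\}\le C\lambda\sqrt{\ve_\lambda}\,t^{-1}(T_1/t)^{\delta/2}.
\]
Integrating the identity in \eqref{mass} and using $q\ge0$, we get
\begin{align*}
-\lambda=m(T_2)-m(T_1)&\ge\int_{T_1}^{T_2}\big((1-e^{T_1-t})q-p\big)dt\\
&\ge-\int_{T_1}^{T_2}\big((p-q)_++e^{T_1-t}p\big)dt\ \ge\ -C\lambda\sqrt{\ve_\lambda}.
\end{align*}
This is impossible for small $\lambda$.

\medskip\noindent\textbf{Case 3: $k\ge3$.}
Lemma \ref{diss} applies to $W=\Rm$. With its constants, fix $\theta\in(0,1)$ such that $C\theta^\delta<\ve_0/2$. By Lemma \ref{small}, there is an arbitrarily large $T$ with $\ve\le\ve_0$ on $[\theta_0\theta T,T]$. Take $T_1=\theta T$. If $\ve\le\ve_0$ on $[\theta_0T_1,T_2]$ for some $T_2\ge T$, then Lemma \ref{diss} gives $\ve(T_2)<\ve_0/2$. By continuity we may take $T_2=\infty$. Combining Lemma \ref{diss} with \eqref{loc2}, we obtain
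\begin{equation}\label{power}
|\Rm|+\sqrt t\,|\na\Rm|\le Ct^{-1-\delta/2}(1+\rho^2/t)^{-N}\quad\text{on }\cD .
\end{equation}

This has three consequences. First, $m\ge c>0$ by \eqref{mass}. Second, $m_{\Rm}\le C$. Indeed, $m_{\Rm}$ grows at most polynomially, and \eqref{massW} improves a bound $Ct^\alpha$ to $C+Ct^{\alpha-\delta/4}$. Third, integrating \eqref{hflow} and its tangential derivative from $v=+\infty$, and using \eqref{loc1} and \eqref{power}, gives
\begin{equation}\label{close}
|g-g_0|+\rho\,|\na^{g_0}g|\le C\rho^{-\delta}\quad\text{on }U\cap\cD .
\end{equation}

We now derive a Pohozaev type identity. The form $\xi=\rho\,d\rho$ satisfies $\na^{g_0}\xi=\Pi$, the projection onto $\R^k$. Let $\hat\Pi$ be the derivation that $\Pi$ induces on $\Lambda^2$. Its eigenvalues lie in $\{0,1,2\}$, so $G=(k-\hat\Pi)^{-1}$ exists. View $G$ as a $g_0$-parallel $\Lambda^2$-valued $2$-form, and put $\Psi=\xi\wedge G$. In a $g_0$-orthonormal frame,
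\[
\operatorname{div}_{g_0}\Psi=\sum_i\iota_{e_i}(\Pi e_i\wedge G)=(k-\hat\Pi)G=\mathrm{Id}.
\]
Let $\chi\ge0$ be a nonzero smooth function supported in $(1,2)$. Let $\zeta$ be a cutoff that vanishes near $\rho_0$ and equals $1$ on $[2\rho_0,\infty)$. Put $\Psi_T=\chi(t/T)\zeta(\rho)\Psi$. By \eqref{close},
\[
|\operatorname{div}_g\Psi_T-\chi(t/T)\,\mathrm{Id}|\le C(\rho^{-\delta}+\rho/T)\quad\text{on }\cD\cap\{T\le t\le2T\}.
\]
The second Bianchi identity says that the $\Lambda^2$-valued $2$-form $\Rm$ is closed. Hence $\int\langle\Rm,\operatorname{div}_g\Psi_T\rangle\,dV=0$, where \eqref{loc2} justifies the integration by parts. Since $\langle\Rm,\mathrm{Id}\rangle=R/2$,
\[
cT\le\int_\cD\chi(t/T)R\,dV\le C\int_T^{2T}\!\!\int_{\Sigma_t}|\Rm|\,(\rho^{-\delta}+\rho/T)\,d\mu\,dt .
\]
The inner integral on the right tends to $0$ uniformly as $T\to\infty$. On $\{\rho\le T^{1/(2k)}\}$ it is $O(T^{-1/2})$ by \eqref{vol}. On $\{T^{1/(2k)}\le\rho\le T^{3/4}\}$ the weight is $o(1)$ and $m_{\Rm}\le C$. On $\{\rho\ge T^{3/4}\}$ it is $o(1)$ by \eqref{loc2}. So $cT\le o(T)$, a contradiction.
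\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{nonproper}, second assertion}]
Let $r_i$ be as in \eqref{contra}. In each component of $U\cap\cD$, take a flow line with $\rho^2=r_i$. It crosses $\Sigma_a$ at distance $O(\sqrt{r_i})$ from $p_0$. So it meets $\p B_{r_i}$ at a point $y_i\in\cD$ with
\[
t(y_i)\le r_i\le\sqrt2\,t(y_i)+O(\sqrt{r_i}).
\]
Lemma \ref{small} applies with $T_i=r_i/2$ and gives $\ve(T_i)\to0$. By \eqref{mbar}, $\bar m(T_i)\to0$, which contradicts Lemma \ref{lower}. Hence \eqref{contra} is impossible.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
The proper case was treated in Section 3. If $f$ is not proper, Proposition \ref{nonproper} and \eqref{L} give (c).
\end{proof}

\appendix
\section{Solitons with two decay rates}
Apostolov--Cifarelli \cite[Corollary 1.5]{AC} constructed a one parameter family of complete $U(1)\times U(1)$-invariant steady K\"ahler solitons on $\mathbb C^2$ that deform the Taub--NUT metric. The metrics are theirs, and we only read off the curvature. For $\alpha>0$ put $\Phi(\xi)=\xi-\alpha e^{\alpha-\xi}$. On $\{\xi\ge\alpha,\ \eta\ge0\}$ the metrics have the orthotoric form
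\[
g=(\xi+\eta)\Big(\frac{d\xi^2}{\Phi}+\frac{d\eta^2}\eta\Big)+\frac{\Phi\,(d\theta_1-\eta\,d\theta_2)^2+\eta\,(d\theta_1+\xi\,d\theta_2)^2}{\xi+\eta},\qquad f=\eta-\xi .
\]
The metric closes up smoothly on $\R^4$ when the period lattice of $(\theta_1,\theta_2)$ is generated by $\frac{4\pi}{1+\alpha}(-\alpha,1)$ and $(0,4\pi)$.

To check the soliton equation, recall from \cite{ACG} that $\xi-\eta$ is a Killing potential and that the Ricci form is $-\frac12dd^c\log(\Phi\eta)$. Also, the function $\int P(\xi)\,d\xi/\Phi+\int P(-\eta)\,d\eta/\eta$ is pluriharmonic for every affine $P$. Since $\Phi'+\Phi=1+\xi$, the choice $P(\xi)=1+\xi$ shows that $\log(\Phi\eta)-f$ is pluriharmonic. This is the soliton equation.

Direct computation gives
\[
R=-\Delta f=\frac{\alpha e^{\alpha-\xi}}{\xi+\eta},\qquad |\na f|^2=|\na(\xi+\eta)|^2=1-R .
\]
The function $\xi+\eta$ is proper and its gradient has length tending to $1$, so $(\xi+\eta)/r\to1$. Thus $R=O(r^{-1})$, and $|\Rm|\le CR$ by \cite{Chan}. Along $\{\xi=\alpha\}$ we have $rR\to\alpha$, whereas along $\{\eta=0\}$ the curvature decays exponentially. So these solitons, and their products with flat tori, belong to case (c) of Theorem \ref{main}. In particular, properness cannot be removed from the pointwise statement of Theorem \ref{CZthm}. Since $\alpha$ is arbitrary, the lower bound for $r\max_{\p B_r}R$ in (c) cannot be made independent of the soliton.

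\end{document}
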